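\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\dm}{d^{\times}}

\title[A Short Proof of the Second Main Lemma]
{A Short Local Proof of Langlands's Second Main Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
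We prove Langlands's Second Main Lemma by a short local argument, valid for
every nonarchimedean local field and every prime degree $\ell$. For odd
$\ell$, the two Gauss integrals are compared fibre by fibre along a family of
hyperelliptic Jacobians. For $\ell=2$, Fourier analysis shows that the
quotient of the two sides is positive. The proof uses no global field, no
ramification break, and no stationary phase, and it does not rely on the
First Main Lemma.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The Second Main Lemma}
A representation of a local Weil group may be induced from a character in
more than one way, and its epsilon factor must not depend on the choice. The
Second Main Lemma of \cite{Langlands} is the identity between Gauss sums that
guarantees this for Heisenberg representations of prime dimension.

Fix a nonarchimedean local field $F$, a nontrivial additive character $\psi$
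of $F$, a prime $\ell$, and a Galois extension $K/F$ with group
$C_\ell\times C_\ell$. Each finite separable extension $E/F$ carries the
character $\psi_E=\psi\circ\Tr_{E/F}$. We write $\Delta_E(\theta)$ for the
local constant of a quasi-character $\theta$ of $E^\times$ with respect to
$\psi_E$; see Section~\ref{sec:constants}. For an abelian extension $E'/E$,
let $S(E'/E)$ be the character group of $E^\times/\Nm_{E'/E}E'^\times$.

Let $\Theta$ be a $\Gal(K/F)$-invariant quasi-character of $K^\times$. A
\emph{compatible family} consists of one quasi-character $\theta_L$ of
$L^\times$ with $\theta_L\circ\Nm_{K/L}=\Theta$ for each intermediate field
$L$ of degree $\ell$. The family is \emph{primitive} when $\Theta$ is not the
pullback of a quasi-character of $F^\times$ by $\Nm_{K/F}$.

\begin{theorem}[Second Main Lemma]\label{thm:main}
If $(\theta_L)$ is a primitive compatible family, then
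\[
 \cA_L(\theta_L)=\Delta_L(\theta_L)\prod_{\mu\in S(L/F)}\Delta_F(\mu)
\]
has the same value for all intermediate fields $L$ of degree $\ell$. There is
no restriction on $\ell$, on the characteristic of $F$, or on its residue
characteristic.
\end{theorem}

\subsection{Historical background and contribution of this paper}
Langlands credited the lemma to Dwork, whose proof did not appear.
Lakkis \cite{Lakkis} treated fields of characteristic zero, up to a sign in
the dyadic case. Ueda \cite{UedaSML}, from whom we take this history, gave a
complete local proof, which has also been formalized \cite{UedaLean}. It
rests on his proof of the First Main Lemma \cite{UedaFML}, distinguishes
seven types of extension, and compares the stationary-phase formulas for the
two sides in several ranges of conductors.

The theorem also follows from Deligne's construction of local constants
\cite{Deligne}. That argument is brief once the global theory is granted.
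It requires global class field theory, the functional equation of Hecke
$L$-functions, and the construction of global fields and Hecke characters
with prescribed local behaviour.

Our proof needs neither the case analysis nor the global theory. From
arithmetic we quote Tate's evaluation of local Gauss integrals and two facts
of local class field theory, all stated in Section~\ref{sec:constants}. (These
are also prerequisites for Deligne's proof. Ueda avoids local class field
theory.) For $\ell=2$ we need only Fourier inversion in addition. For odd
$\ell$ we use integration of differential forms and textbook facts about
curves, namely Weil reciprocity and the Abel--Jacobi theorem. No result of
\cite{UedaSML} or \cite{UedaFML} is quoted.

Several ideas come from elsewhere. The curves of Section~\ref{sec:curves} are
the spectral curves of the periodic Volterra lattice. It is well known that
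the level sets of this system are open parts of Jacobians, on which the shift
is a translation; see \cite{vMM,Mumford,FV} and, for the approach by
continued fractions, \cite{HRV}. We prove what we need in arbitrary
characteristic. The plan of Section~\ref{sec:odd} is the one that Groechenig,
Wyss, and Ziegler \cite{GWZ} used for Hitchin systems: a character is
integrated over a torsor under an abelian variety, and the integral vanishes
when a second torsor has no point. They obtain this from Tate duality, which
Lichtenbaum \cite{Lichtenbaum} described for Jacobians by evaluating
functions on divisors. We use that description, but derive the required case
of the duality by comparing two total masses.
Lemma~\ref{lem:weil} is Weil's formula for the Fourier transform of a
quadratic character \cite{Weil}, in the form used in \cite[\S1]{JL}. The work
closest to Section~\ref{sec:two} is that of G\'erardin and Li \cite{GL}, who
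study a pairing between Gauss sums attached to quadratic algebras. We claim
no priority for the use of such a pairing, or for the classical identity
behind Lemma~\ref{lem:trick}. The contribution of this paper is the deduction
of Theorem~\ref{thm:main} from these ingredients.

\subsection{Outline of the proof}
We compare two fields $L_1,L_2$ with characters $\theta_1,\theta_2$.
Section~\ref{sec:constants} contains the preliminaries.

Let $\ell=2g+1$. Section~\ref{sec:curves} attaches to each
$a\in L_i^\times$ a curve
\[
 y^2-\bigl(1+(\Tr a)z+\cdots\bigr)y=(\Nm a)z^\ell
\]
over $F$, in general of genus $g$. The elements with a given curve, if there
are any, form a torsor under the rational points of its Jacobian, up to a
null set. Section~\ref{sec:odd} shows that $\theta_1$ and $\theta_2$ have the
same integral over corresponding torsors. If both torsors have points, the
two characters are constant and equal. If only one has points, the character
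on it has mean zero. The curve determines the trace and the norm, so the
Gauss integrals agree.

Let $\ell=2$. Section~\ref{sec:two} attaches to $\theta_i$ a function of two
variables whose functional equation contains the factor
$\cA_{L_i}(\theta_i)$. Pairing the two functional equations expresses
$\cA_{L_1}(\theta_1)/\cA_{L_2}(\theta_2)$ as a positive multiple of a
quotient of two volumes. Section~\ref{sec:completion} assembles the two
cases.

\section{Local constants and norm characters}\label{sec:constants}
\subsection{Measures and Gauss integrals}
For a finite separable extension $E/F$, the symbols $\OO_E$, $\pp_E$, $U_E$,
$q_E$, and $\ord_E$ denote the integers, the maximal ideal, the unit group,
the order of the residue field, and the valuation. Unlabelled norms and
traces go down to $F$, and $|x|_E=|\Nm x|$ is the normalized absolute value.
The measure $dx$ on $E$ is self-dual for $\psi_E$, and $\dm x=dx/|x|_E$.

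Let $\pp_E^{-n_E}$ be the largest ideal killed by $\psi_E$, and let
$m(\theta)$ be the conductor exponent of $\theta$. Choose $\Gamma\in E$ of
valuation $m(\theta)+n_E$. By definition,
\[
 \Delta_E(\theta)=\theta(\Gamma)\frac{\mathfrak g}{|\mathfrak g|},\qquad
 \mathfrak g=\int_{U_E}\theta(x)^{-1}\psi_E(x/\Gamma)\,dx .
\]
We recall the local computations of \cite[\S2]{Tate}. If $\theta$ is ramified
and $\xi\in E$, then
\begin{equation}\label{eq:gauss}
 \int_{U_E}\theta(x)^{-1}\psi_E(x\xi)\,dx=
 \begin{cases}
 \Delta_E(\theta)\,\theta(\xi)\,|\xi|_E^{-1/2},&\xi\in\Gamma^{-1}U_E,\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
One has $\Delta_E(1)=1$. If $\theta$ is unitary, then $|\Delta_E(\theta)|=1$
and $\Delta_E(\theta)\Delta_E(\theta^{-1})=\theta(-1)$. Moreover, for unitary
$\theta$, for $s>0$, and for all large $k$,
\begin{equation}\label{eq:gamma}
 \int_{\pp_E^{-k}}\theta(x)^{-1}|x|_E^s\,\psi_E(x)\,\dm x
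 =G_E(s,\theta):=\Delta_E(\theta)\,q_E^{(m(\theta)+n_E)(s-1/2)}
 \frac{Z_E(s,\theta^{-1})}{Z_E(1-s,\theta)} .
\end{equation}
Here $Z_E(s,\theta)$ is $(1-\theta(\pp_E)q_E^{-s})^{-1}$ for unramified
$\theta$, and $1$ otherwise. Formula \eqref{eq:gamma} follows from
\eqref{eq:gauss} in the ramified case and is a geometric series in the
unramified case.

\subsection{Character identities for compatible pairs}
We use two facts from local class field theory
\cite[Chapters~VI, XIII--XV]{Serre}. First, the norm group of a finite
abelian extension is open, has index equal to the degree, and determines the
extension. Second, the discriminant of an abelian extension $L/F$ has
valuation $\sum_{\mu\in S(L/F)}m(\mu)$.

From now on $L_1,L_2$ are distinct intermediate fields of degree $\ell$, and
$\theta_1,\theta_2$ are the corresponding members of a primitive compatible
family. For $\{i,j\}=\{1,2\}$, let $\sigma_i$ generate $\Gal(K/L_j)$. Its
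restriction to $L_i$ generates $\Gal(L_i/F)$. Group rings act exponentially,
so that $w^{\sigma-1}=\sigma(w)/w$.

\begin{lemma}[Conjugation and restriction]\label{lem:char}
Let $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item[(a)] An element $w\in L_i^\times$ is a norm from $K$ if and only if
$\Nm w$ is a norm from $L_j$.
\item[(b)] There is a generator $\mu_j$ of $S(L_j/F)$ with
$\theta_i(w^{\sigma_i-1})=\mu_j(\Nm w)$ for all $w\in L_i^\times$. In
particular $\theta_i$ is nontrivial on the elements of norm one, and so is
ramified.
\item[(c)] On $F^\times$, the quotient $\theta_2/\theta_1$ is trivial for odd
$\ell$ and equals $\mu_1\mu_2$ for $\ell=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups $\Nm L_1^\times$ and $\Nm L_2^\times$ are distinct of index
$\ell$, so they generate $F^\times$. Hence $\mu\mapsto\mu\circ\Nm$ is an
injection $S(L_j/F)\to S(K/L_i)$. Both groups have order $\ell$, so it is a
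bijection. This gives (a).

Since $\Theta$ is invariant, $w\mapsto\theta_i(w^{\sigma_i-1})$ lies in
$S(K/L_i)$. If it were trivial, Hilbert~90 would make $\theta_i$ the pullback
of a quasi-character of $\Nm L_i^\times$. This extends to $F^\times$, against
primitivity. Thus (b) holds.

For $w\in L_2^\times$ we have
$\theta_1(\Nm w)=\Theta(w)=\theta_2(w)^\ell$, while (b) gives
$\theta_2(\Nm w)=\theta_2(w)^\ell\mu_1(\Nm w)^{\ell(\ell-1)/2}$. So
$\theta_2/\theta_1=(\mu_1\mu_2)^{\ell(\ell-1)/2}$ on $\Nm L_2^\times$. The
right side is its own inverse, so by symmetry the same holds on
$\Nm L_1^\times$. This proves (c).
\end{proof}

\subsection{A beta integral}
If $L/F$ is cyclic of odd prime degree $\ell$, pairing $\mu$ with $\mu^{-1}$
gives
\begin{equation}\label{eq:lambda}
 \prod_{\mu\in S(L/F)}\mu=1,\qquad \prod_{\mu\in S(L/F)}\Delta_F(\mu)=1 .
\end{equation}

\begin{lemma}[Equality of masses]\label{lem:mass}
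For such an extension, let $\eta_1,\dots,\eta_\ell$ be the elements of
$S(L/F)$. Let $\Phi$ be the indicator function of a nonzero fractional ideal
of $F$, and let $0<s<1/\ell$. Then
\[
 \int_{L^\times}|\Nm a|^s\,\Phi(\Tr a)\,\dm a
 =\int_{(F^\times)^\ell}\Phi(a_1+\dots+a_\ell)
   \prod_{i=1}^\ell\eta_i(a_i)|a_i|^s\,\dm a_i ,
\]
and both integrals converge absolutely.
\end{lemma}
\begin{proof}
Let $E$ be the algebra $L$ or $F^\ell$, let $\eta$ be a unitary character of
$E^\times/F^\times$, and put $\Lambda_k=\pp_F^{-k}\OO_E$. By
\eqref{eq:gamma}, the numbers
$G_k=\int_{\Lambda_k}\eta(a)|\Nm a|^s\psi(\Tr a)\,\dm a$ have a constant
value $G$ for large $k$. They are therefore bounded for $k\in\mathbf Z$.
Fourier inversion for $\Phi$ and the substitution $a\mapsto a/t$ give
\[
 \int_{\Lambda_k}\eta(a)|\Nm a|^s\Phi(\Tr a)\,\dm a
 =\int_F\widehat\Phi(t)|t|^{-\ell s}G_{k-\ord_F t}\,dt
 \ \longrightarrow\ G\int_F\widehat\Phi(t)|t|^{-\ell s}\,dt
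\]
as $k\to\infty$, by dominated convergence. The case $\eta=1$ proves absolute
convergence.

It remains to check that $G_L(s,1)=\prod_iG_F(s,\eta_i^{-1})$. The local
constants match by \eqref{eq:lambda}. The powers of $q_F$ match because
$q_L^{n_L}=q_F^{\ell n_F+d}$, where $d=\sum_i m(\eta_i)$ is the valuation of
the discriminant. Finally $Z_L(s,1)=\prod_iZ_F(s,\eta_i)$ identically in $s$:
both sides are $(1-q_F^{-\ell s})^{-1}$ if $d=0$, and $(1-q_F^{-s})^{-1}$ if
$d>0$.
\end{proof}

\section{Odd degree: a family of hyperelliptic Jacobians}\label{sec:curves}
In this section and the next, $\ell=2g+1$ is odd.

\subsection{Continued-fraction coordinates}
Let $T=\Gm^\ell$ over $F$, with coordinates $a_i$ indexed by
$\mathbf Z/\ell$. Define the shift $\rho$ by $(\rho a)_i=a_{i-1}$. It is an
even permutation, so it preserves $\Omega=\bigwedge_i da_i/a_i$. Put
\[
 M_i=\begin{pmatrix}1&a_iz\\1&0\end{pmatrix},\qquad
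 M(a)=M_1M_2\cdots M_\ell,\qquad
 I(z)=\operatorname{tr}M(a),\qquad A=\prod_ia_i .
\]
Since $M(\rho a)M_0=M_0M(a)$, both $I$ and $A$ are invariant under $\rho$.

The first column of $M_i\cdots M_\ell$ has entries $Q_i,Q_{i+1}$, where
\begin{equation}\label{eq:rec}
 Q_\ell=Q_{\ell+1}=1,\qquad Q_i=Q_{i+1}+a_izQ_{i+2}\quad(1\le i\le2g).
\end{equation}
Thus $Q_i=1+(a_i+\dots+a_{2g})z+\cdots$. The polynomials $v=Q_1$ and $u=Q_2$
have degree at most $g$, and the coefficient of $z^g$ in $u$ is
$e=a_2a_4\cdots a_{2g}$. Write $\tilde u,\tilde v$ for their values at
$\rho a$. Comparing second columns in $M(\rho a)M_0=M_0M(a)$ gives
\[
 M(a)=\begin{pmatrix}v&a_0z\tilde u\\u&r\end{pmatrix},\qquad
 r=\tilde v-\tilde u .
\]
Hence $I=1+I_1z+\dots+I_gz^g$ with $I_1=\sum_ia_i$, and the characteristic
polynomial of $M(a)$ is
\begin{equation}\label{eq:curve}
 y^2-I(z)y-Az^\ell=(y-v)(y-r)-a_0zu\tilde u .
\end{equation}
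Define
\[
 h:T\longrightarrow B=\mathbf A^g\times\Gm,\qquad h(a)=(I_1,\dots,I_g,A).
\]
Let $z_1,\dots,z_g$ be the roots of $u$, and put $y_j=v(z_j)$ and
$R=y_1\cdots y_g$. The polynomial \eqref{eq:curve} vanishes at $(z_j,y_j)$.
Since $z_j\ne0$, we get $y_j\neq0$ and
\begin{equation}\label{eq:interp}
 I(z_j)=y_j-Az_j^\ell/y_j .
\end{equation}

\begin{lemma}[A resultant and a volume form]\label{lem:coord}
The map $a\mapsto(A,u,v)$ is an open immersion
$T\to\Gm\times\mathbf A^{2g}$, and
\begin{equation}\label{eq:R}
 R=\pm\prod_{k=1}^g a_{2k-1}^{\,g+1-k}\,a_{2k}^{-k}.
\end{equation}
The conditions that the $z_j$ be distinct and that $2y_j\ne I(z_j)$ for all
$j$ define a dense open subset of $T$. There $h$ is smooth and, after ordering
the roots,
\begin{equation}\label{eq:volume}
 \Omega=\pm\frac{dA}A\wedge dI_1\wedge\dots\wedge dI_g\wedge
 \det\bigl(z_j^{k-1}\bigr)_{j,k}\bigwedge_{j=1}^g\frac{dz_j}{2y_j-I(z_j)} .
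\end{equation}
\end{lemma}
\begin{proof}
The recursion \eqref{eq:rec} can be reversed: $a_i$ is the linear coefficient
of $Q_i-Q_{i+1}$, and $Q_{i+2}=(Q_i-Q_{i+1})/(a_iz)$. This inverts the map on
the open set where the successive $a_i$ are nonzero.

Let $du$, $dv$, $dI$ be the wedge products of the differentials of the
nonconstant coefficients. Let a star denote the objects built from
$a_3,\dots,a_{2g}$, with $g-1$ in place of $g$. Thus $v^*=Q_3$, $u^*=Q_4$, and
$e^*=e/a_2$. From $v-u=a_1zv^*$ and $u-v^*=a_2zu^*$ we get
\[
 du\wedge dv=\pm(a_1a_2)^g\,\frac{da_1}{a_1}\wedge\frac{da_2}{a_2}
 \wedge du^*\wedge dv^* .
\]
The same relations give $v\equiv-a_1a_2z^2u^*\pmod u$ and
$u\equiv v^*\pmod{u^*}$. The resultant of $u$ and $u^*$ is
$e^{g-1}\prod_ju^*(z_j)=\pm(e^*)^gR^*$, and $\prod_jz_j=\pm1/e$. Therefore
\[
 e^{g+1}R=\pm(a_1a_2)^g(e^*)^gR^*,\qquad\text{that is,}\qquad
 R=\pm a_1^gR^*/e .
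\]
Induction from $g=0$ now proves \eqref{eq:R} and
\[
 \Omega=\pm\frac{dA}A\wedge\frac{du}{e^{g+1}}\wedge\frac{dv}R .
\]

Where the $z_j$ are distinct, $A,z_j,y_j$ are \'etale coordinates. So
$2y_j-I(z_j)=y_j+Az_j^\ell/y_j$ does not vanish identically. Since
$u=\prod_j(1-z/z_j)$, the Vandermonde formula gives
$du=\pm e^{g+1}\det(z_j^{k-1})\bigwedge_jdz_j$. With $A$ and the $z_j$ held
fixed, \eqref{eq:interp} gives $d(I(z_j))=(2y_j-I(z_j))\,dy_j/y_j$. The
invertible matrix $(z_j^k)$ takes the nonconstant coefficients of $I$ to the
values $I(z_j)-1$, and those of $v$ to the values $y_j-1$. Hence
$dv/R=dI/\prod_j(2y_j-I(z_j))$ modulo $dA$ and the $dz_j$. This proves
\eqref{eq:volume}. In particular $dA\wedge dI$ vanishes nowhere on our open
set, so $h$ is smooth there.
\end{proof}

\subsection{Spectral curves and their Jacobians}
For $c=(I,A)\in B$, let $C_c$ be the curve $y^2-I(z)y=Az^\ell$, completed to
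a double cover of $\mathbf P^1$. It has a single point $\infty$ at infinity,
which is smooth and rational, and at which $z$ and $y$ have poles of orders
$2$ and $\ell$. The points $P_0=(0,0)$ and $P_1=(0,1)$ are smooth, with
uniformizer $z$, and
\[
 \dv y=\ell\delta,\qquad\text{where }\delta=P_0-\infty .
\]
Smoothness of $C_c$ is an open condition on $c$. It holds for $I=1$ if
$\ell\ne0$ in $F$, and for $I=1+z$ if $\ell=0$ in $F$, since in either case a
singular point would have $z=0$. A smooth $C_c$ has genus $g$, and the forms
$z^{k-1}dz/(2y-I)$ with $1\le k\le g$ are a basis of its regular
differentials, in every characteristic \cite[\S7.4.3]{Liu}.

Let $X\subset T$ be the set of $a$ such that $C_{h(a)}$ is smooth and every
shift of $a$ satisfies the conditions in Lemma~\ref{lem:coord}. It is open,
$\rho$-stable, and dense, since $h$ is dominant by that lemma. Its image
$B^\circ=h(X)$ is open. For $c\in B^\circ(F)$, let $X_c$ be the fibre of $X$
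and $J_c$ the Jacobian of $C_c$. To a point $a$ of $X_c$ attach
\[
 D(a)=\sum_{j=1}^g(z_j,y_j),\qquad
 \alpha(a)=[D(a)-gP_1]\in J_c,\qquad
 \phi(a)=\frac{y-r}u=\frac{a_0z\tilde u}{y-v}.
\]

\begin{lemma}[The eigenvector]\label{lem:phi}
One has
\[
 \dv\phi(a)=\delta+D(\rho a)-D(a),\qquad
 \prod_{i=0}^{\ell-1}\phi(\rho^ia)=y .
\]
With respect to the uniformizers $z$ at $P_0$ and $z^g/y$ at $\infty$, the
leading coefficients of $\phi(a)$ are $-a_0$ and $1/e$.
\end{lemma}
\begin{proof}
By \eqref{eq:curve}, the zeros of $y-r$ are the points $(t,r(t))$, where $t$
runs over the roots of $z\tilde uu$ with multiplicity. The three factors
contribute $P_0$, $D(\rho a)$, and a divisor $D'$ with
$\dv u=D(a)+D'-2g\infty$. The polar divisor of $y-r$ is $\ell\infty$. This
gives $\dv\phi(a)$.

The column vector $(\phi(a),1)^{\mathsf t}$ spans the eigenspace of $M(a)$
for the eigenvalue $y$. The matrix $M_0$ carries it to an eigenvector of
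$M(\rho a)$ with second entry $\phi(a)$, that is, to
$\phi(a)\,(\phi(\rho a),1)^{\mathsf t}$. Applying
$M_{-1},\dots,M_{1-\ell}$ in turn gives the product formula. The leading
coefficients are read off from the two expressions for $\phi(a)$.
\end{proof}

\begin{lemma}[The fibres of $h$]\label{lem:jac}
The map $\alpha:X_c\to J_c$ is an open immersion, and
$\alpha(\rho a)=\alpha(a)-[\delta]$. There is a nonzero invariant $g$-form
$\Omega_c$ on $J_c$ whose pullback to $X_c$ is, up to sign, the quotient of
$\Omega$ by $dI_1\wedge\dots\wedge dI_g\wedge dA/A$.
\end{lemma}
\begin{proof}
By interpolation, giving $u$ and $v$ amounts to giving the unordered points
$(z_j,y_j)$. By \eqref{eq:interp}, these points and $A$ determine $I$. So,
when $A$ has the prescribed value, the equation $h(a)=c$ says exactly that
the points lie on $C_c$. Lemma~\ref{lem:coord} then shows that $D$ is an open
immersion of $X_c$ into the symmetric power $C_c^{(g)}$.

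We use the Abel--Jacobi theorem in the following form \cite[\S5]{Milne}. The
map $C_c^{(g)}\to J_c$ is an open immersion on the set of divisors on which
no nonzero regular differential vanishes. The invariant $1$-forms on $J_c$
pull back exactly to the sums, over the $g$ points, of the regular
differentials on $C_c$. Our divisors lie in that open set because the $z_j$
are distinct. The last factor in \eqref{eq:volume} is
$\bigwedge_k\sum_jz_j^{k-1}dz_j/(2y_j-I(z_j))$, so it comes from an invariant
form. The formula for $\alpha(\rho a)$ follows from Lemma~\ref{lem:phi}.
\end{proof}

\subsection{Integration along the fibres}
Let $L/F$ be cyclic of degree $\ell$ with generator $\sigma$. Identify
$a\in L^\times$ with $(\sigma^{-i}a)_i\in T(L)$. Then $L^\times$ is the set
of solutions of $\sigma a=\rho a$, that is, the set of $F$-points of the
twist of $T$ by $\rho$. The set $X$, the map $h$, and the form $\Omega$
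descend to this twist, and
\[
 I_1=\Tr a,\qquad A=\Nm a .
\]
For $E=L$, and also for $E=F^\ell$ with $E^\times=T(F)$, let $X_c^E$ be the
set of elements of $E^\times$ lying in $X_c$.

A volume form on a smooth $F$-variety defines a measure on its $F$-points.
Subvarieties of smaller dimension are null, and Fubini's theorem holds along
smooth maps; see \cite[\S2.2]{WeilAdeles} and \cite[Chapter~7]{Igusa}. In
particular $\nu_c=|\Omega_c|$ is a Haar measure on the compact group
$J_c(F)$. Let $V(c)>0$ be its total mass.

\begin{proposition}[Disintegration of Haar measure]\label{prop:fibre}
Let $c\in B^\circ(F)$. The map $\alpha$ identifies $X_c^{F^\ell}$ with an
open subset of full measure in $J_c(F)$. If $X_c^L$ contains a point $a_*$,
then $\alpha-\alpha(a_*)$ does the same for $X_c^L$. Transport $\nu_c$ by
these maps. Then, for $E=L$ or $F^\ell$ and every integrable function $f$,
\[
 \int_{E^\times}f\,\dm a=\int_{B^\circ(F)}\int_{X_c^E}f\,d\nu_c\,dc,
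 \qquad dc=dI_1\cdots dI_g\,\dm A .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:jac}, $\alpha$ embeds $X_c$ as a dense open subset of
$J_c$. It embeds the twist of $X_c$ as a dense open subset of the
$J_c$-torsor whose $F$-points are the $\xi\in J_c(L)$ with
$\sigma\xi=\xi-[\delta]$. Subtraction of $\alpha(a_*)$ is an $F$-isomorphism
from this torsor to $J_c$, and it preserves $\Omega_c$. This proves the first
two assertions.

Next, $|\Omega|=\dm a$ on $E^\times$. This is clear for $F^\ell$. If
$a=\sum t_kb_k$ in an $F$-basis of $L$, then
$\bigwedge da_i=\det(\sigma^{-i}b_k)\bigwedge dt_k$. The square of this
determinant is $\det(\Tr b_kb_l)$, so $|\bigwedge da_i|$ is the self-dual
measure. The integration formula is now Fubini's theorem for $h$ on $X$ and
on its twist.
\end{proof}

\section{Comparison of local constants in odd degree}\label{sec:odd}
\begin{theorem}[Odd-degree comparison]\label{thm:odd}
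If $\ell$ is odd, then $\Delta_{L_1}(\theta_1)=\Delta_{L_2}(\theta_2)$.
\end{theorem}

\subsection{Values of functions on divisors}
Let $c\in B^\circ(F)$ and $C=C_c$. Choose a uniformizer in $F(C)$ at each
closed point of $C$, taking $z$ at $P_0$ and $z^g/y$ at $\infty$. These
remain uniformizers on $C_K$, because $K/F$ is separable. For
$f\in K(C)^\times$ and a closed point $P$ of $C_K$, let $f[P]\in K^\times$ be
the norm from $K(P)$ to $K$ of the leading coefficient of $f$ at $P$. Extend
this multiplicatively to divisors. The symbol $f[D]$ is multiplicative in
each variable and $\Gal(K/F)$-equivariant. Weil reciprocity, that is, the
product formula for tame symbols \cite[Chapter~III, no.~4]{SerreAG}, gives
\begin{equation}\label{eq:reciprocity}
 f[\dv f']=\pm f'[\dv f].
\end{equation}

Let $L$ be $L_1$ or $L_2$, with its generator $\sigma$. In the group ring put
\[
 N=\sum_{k=0}^{\ell-1}\sigma^k,\qquad
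 \partial=\sum_{k=0}^{\ell-1}(k-g)\sigma^k,\qquad\text{so that}\qquad
 (\sigma-1)\partial=\ell-N .
\]
For $a\in X_c^L$, write $\phi=\phi(a)$, $D=D(a)$, and
$x=a_0a_2\cdots a_{2g}\in L^\times$. Then
\begin{equation}\label{eq:data}
\begin{gathered}
 \dv\phi=\delta+(\sigma-1)D,\qquad \phi^N=y,\qquad \phi[\delta]=-x,\\
 x^{1+\sigma^{-1}}=Aa,\qquad y[D]=\pm x^{\partial}.
\end{gathered}
\end{equation}
The first line is Lemma~\ref{lem:phi}, since $\sigma a=\rho a$. The fourth
formula holds because $\sigma^{-1}x=a_1a_3\cdots a_\ell$. For the last, note
that $y[D]=R$. The monomial in \eqref{eq:R} and the monomial $x^\partial$
both have total degree zero in the $a_i$, and $\sigma-1$ takes each of them
to $x^\ell/A^{g+1}$. Their quotient is a shift-invariant monomial of degree
zero, hence is $1$.

If $\mu$ is a character of $F^\times$ of order $\ell$, define
\[
 \chi_\mu([H])=\mu(y[H])
\]
for $F$-rational divisors $H$ of degree zero. This depends only on the class
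of $H$, since $y[\dv f]=\pm f[\delta]^\ell$ and $\mu(-1)=1$. As $C$ has a
rational point, these classes exhaust $J_c(F)$, so $\chi_\mu$ is a character
of $J_c(F)$. The exponent of $a_i$ in \eqref{eq:R} is congruent to $gi$
modulo $\ell$, and $y(P_1)=1$. Hence
\begin{equation}\label{eq:split}
 \chi_\mu(\alpha(a))=\prod_{i\in\mathbf Z/\ell}\mu^{gi}(a_i)
 \qquad(a\in X_c^{F^\ell}).
\end{equation}
In particular $\chi_\mu$ is locally constant on a nonempty open set, and
therefore continuous.

\subsection{Existence of points in a fibre}
\begin{proposition}[Duality]\label{prop:duality}
Let $\mu$ generate $S(L/F)$. For almost every $c\in B^\circ(F)$, the set
$X_c^L$ is nonempty if and only if $\chi_\mu$ is trivial on $J_c(F)$.
\end{proposition}
\begin{proof}
Let $Y$ be the set of $c$ for which $X_c^L$ is nonempty, and $Y'$ the set for
which $\chi_\mu$ is trivial. If $c\in Y$, then \eqref{eq:data} gives
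$y[H]=\Nm(\phi[H])$ for every $F$-rational $H$. Thus $Y\subset Y'$.

The characters $\mu^{gi}$ run through $S(L/F)$. Apply
Proposition~\ref{prop:fibre} to both sides of Lemma~\ref{lem:mass}. By
\eqref{eq:split} and the orthogonality of characters, the result is
\[
 \int_Y|A|^s\Phi(I_1)V(c)\,dc=\int_{Y'}|A|^s\Phi(I_1)V(c)\,dc<\infty .
\]
The integrand is positive where $\Phi(I_1)=1$, and the ideal defining $\Phi$
is arbitrary. Hence $Y'\setminus Y$ is null.
\end{proof}

\subsection{Values of the characters on a fibre}
Let $\mu_1,\mu_2$ be as in Lemma~\ref{lem:char}.

\begin{proposition}[Translation]\label{prop:translate}
For $a,a'\in X_c^{L_1}$, one has
\[
 \theta_1(a'/a)=\chi_{\mu_2}\bigl(\alpha(a')-\alpha(a)\bigr)^{-2}.
\]
The same holds with the indices $1$ and $2$ exchanged.
\end{proposition}
\begin{proof}
Put $\sigma=\sigma_1$, and mark the objects attached to $a'$ with a prime.
Since $\alpha(a')-\alpha(a)\in J_c(F)$, we can write $D'-D=H+\dv f$ with $H$
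rational over $F$ and $f\in L_1(C)^\times$. Put $w=f[\delta]\in L_1^\times$.
The functions $\phi'/\phi$ and $f^{\sigma-1}$ have the same divisor, so they
have the same value on the degree-zero divisor $\delta$. Thus
$x'/x=w^{\sigma-1}$. By \eqref{eq:data} and \eqref{eq:reciprocity},
\[
 w^\ell/\Nm w=(x'/x)^{\partial}=\pm y[D'-D]=\pm y[H]\,w^\ell .
\]
Hence $\Nm w=\pm y[H]^{-1}$. Finally
$a'/a=(w^{1+\sigma^{-1}})^{\sigma-1}$, so Lemma~\ref{lem:char}(b) gives
$\theta_1(a'/a)=\mu_2(\Nm w)^2$.
\end{proof}

\begin{proposition}[Matching]\label{prop:match}
If $a\in X_c^{L_1}$ and $b\in X_c^{L_2}$, then $\theta_1(a)=\theta_2(b)$.
\end{proposition}
\begin{proof}
Let $\phi_1,D_1,x_1$ belong to $a$, and $\phi_2,D_2,x_2$ to $b$. Let
$N_i,\partial_i$ be the operators formed from $\sigma_i$. On $K^\times$ we
have $N_1=\Nm_{K/L_2}$ and $N_2=\Nm_{K/L_1}$. We remove signs by squaring,
and put
\[
 \xi_i=x_i^2\in L_i^\times,\qquad
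 \beta_1=\phi_2[D_1]^2\in K^\times,\qquad \beta_2=\phi_1[D_2]^2\in K^\times .
\]
Equation \eqref{eq:data}, together with \eqref{eq:reciprocity} for
$\phi_1,\phi_2$, gives
\begin{equation}\label{eq:three}
 \beta_1^{N_2}=\xi_1^{\partial_1},\qquad
 \xi_1\beta_2^{\sigma_2-1}=\xi_2\beta_1^{\sigma_1-1},\qquad
 \beta_2^{N_1}=\xi_2^{\partial_2}.
\end{equation}
Also $\Nm x_1=A^{g+1}=\Nm x_2$. By Lemma~\ref{lem:char}(a) and Hilbert~90,
there are $\gamma\in K^\times$ and $w\in L_2^\times$ with
\[
 \xi_1=\gamma^{N_2},\qquad \xi_2=\gamma^{N_1}w^{\sigma_2-1}.
\]
Thus $\theta_1(\xi_1)=\Theta(\gamma)$ and
$\theta_2(\xi_2)=\Theta(\gamma)\mu_1(\Nm w)$.

We show that $\Nm w$ is a norm from $L_1$. By the first relation in
\eqref{eq:three} and Hilbert~90,
$\beta_1=\gamma^{\partial_1}\lambda^{\sigma_2-1}$ for some
$\lambda\in K^\times$. The second relation becomes
\[
 \beta_2^{\sigma_2-1}
 =w^{\sigma_2-1}\gamma^{\ell-N_2}\lambda^{(\sigma_1-1)(\sigma_2-1)}
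 =\bigl(w\gamma^{\partial_2}\lambda^{\sigma_1-1}\bigr)^{\sigma_2-1}.
\]
So $\beta_2=w'w\gamma^{\partial_2}\lambda^{\sigma_1-1}$ with
$w'\in L_1^\times$. The third relation now reads
\[
 (\Nm w')\,w^\ell\gamma^{N_1\partial_2}=\gamma^{N_1\partial_2}w^\ell/\Nm w .
\]
Hence $\Nm w=1/\Nm w'$, and $\theta_1(\xi_1)=\theta_2(\xi_2)$.

Since $\Nm x_1=\Nm x_2$, Lemma~\ref{lem:char}(b) shows that $\theta_i$ takes
the same value on all conjugates of $x_i$. By \eqref{eq:data}, it follows
that $\theta_1(Aa)=\theta_1(\xi_1)=\theta_2(\xi_2)=\theta_2(Ab)$. Finally
$\theta_1(A)=\theta_2(A)$ by Lemma~\ref{lem:char}(c).
\end{proof}

\subsection{Completion of the comparison}
\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $f_i(c)=\int_{X_c^{L_i}}\theta_i^{-1}\,d\nu_c$. We claim that $f_1=f_2$
almost everywhere. If both fibres are empty, both integrals vanish. If both
are nonempty, they have the same mass $V(c)$, and
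Proposition~\ref{prop:match} shows that $\theta_1$ and $\theta_2$ are equal
to the same constant on them. Suppose that only one is nonempty, say
$X_c^{L_1}$. Outside a null set, Proposition~\ref{prop:duality} for $L_2$
gives $\chi_{\mu_2}\ne1$. Since $\ell$ is odd, $\chi_{\mu_2}^2\ne1$. Then
Proposition~\ref{prop:translate} gives $f_1(c)=0=f_2(c)$.

Multiply by $\psi(I_1)|A|^{1/2}$ and integrate over $\ord_FA=k$. By
Proposition~\ref{prop:fibre}, the integral
\[
 \int_{\{a\in L_i^\times:\ \ord_F\Nm a=k\}}
 \theta_i(a)^{-1}\psi(\Tr a)\,|\Nm a|^{1/2}\,\dm a
\]
is independent of $i$. By \eqref{eq:gauss}, it equals
$\Delta_{L_i}(\theta_i)$ for one value of $k$ and vanishes for all others.
Summing over $k$ proves the theorem.
\end{proof}

\section{Comparison of local constants in biquadratic extensions}\label{sec:two}
Let $\ell=2$. Then $\mu_i$ is the nontrivial element of $S(L_i/F)$. Put
$\omega=\mu_1\mu_2$.

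\begin{theorem}[Quadratic comparison]\label{thm:two}
If $\theta_1,\theta_2$ are unitary and $\omega$ is ramified, then
$\cA_{L_1}(\theta_1)=\cA_{L_2}(\theta_2)$.
\end{theorem}

\subsection{Elements with equal norms}
\begin{lemma}[The quotient of the characters]\label{lem:trick}
Let $x\in L_1^\times$ and $y\in L_2^\times$ have the same norm, and suppose
that $b=\Tr x-\Tr y$ is nonzero. Then
\[
 \theta_1(x)/\theta_2(y)=\theta_2(-1)\,\omega(b)\in\{1,-1\}.
\]
\end{lemma}
\begin{proof}
We have $\Nm_{K/L_1}(x-y)=x^2-x\Tr y+\Nm x=bx$, and similarly
$\Nm_{K/L_2}(x-y)=-by$. So $\theta_1(bx)=\Theta(x-y)=\theta_2(-by)$. Now
apply Lemma~\ref{lem:char}(c).
\end{proof}

\subsection{A functional equation}
In this subsection we drop the index from $L_i,\theta_i,\mu_i$. The norm
$L^\times\to F^\times$ is an open homomorphism with compact kernel. Hence
$dx=d_Ax\,dA$, where $d_Ax$ is a measure on $\{\Nm x=A\}$ invariant under
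that kernel. Its mass is $\kappa_0(1+\mu(A))$ for a constant $\kappa_0>0$.
With $\Gamma$ as in \eqref{eq:gauss}, define for $t,r\in F$
\[
 W(t,r)=\int_{U_L}\theta(x)^{-1}\psi(t\Nm x+r\Tr x)\,dx,\qquad
 W'(t,r)=\int_{\Gamma^{-1}U_L}\theta(x)\psi(t\Nm x+r\Tr x)\,dx .
\]

\begin{lemma}[Weil's formula]\label{lem:weil}
There is a constant $\kappa>0$ such that, for $t\ne0$,
\begin{equation}\label{eq:fe}
 W(t,r)=\kappa\,\cA_L(\theta)\,\mu(t)|t|^{-1}\psi(-r^2/t)\,W'(-1/t,r/t).
\end{equation}
Both $W$ and $W'$ are square-integrable for $dt\,\dm r$.
\end{lemma}
\begin{proof}
Fix $t\neq0$ and $r$, and let $\Lambda$ be the fractional ideal
$\{x\in L:\Nm x\in\pp_F^{-k}\}$ with $k$ large. By \eqref{eq:gamma},
\[
 \int_\Lambda\psi(t\Nm x)\,dx
 =\kappa_0\int_{\pp_F^{-k}}(1+\mu(A))\psi(tA)\,dA
 =\kappa_0\,G_F(1,\mu)\,\mu(t)|t|^{-1},
\]
and $G_F(1,\mu)$ is a positive multiple of $\Delta_F(\mu)$. By
\eqref{eq:gauss} and Fourier inversion,
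\[
 W(t,r)=|\Gamma|_L^{1/2}\Delta_L(\theta)\int_{\Gamma^{-1}U_L}\theta(\xi)
 \int_\Lambda\psi\bigl(t\Nm x+\Tr(x(r-\xi))\bigr)\,dx\,d\xi .
\]
With a bar denoting conjugation, the argument of $\psi$ equals
\[
 t\Nm\bigl(x+(r-\bar\xi)/t\bigr)-(r^2-r\Tr\xi+\Nm\xi)/t .
\]
For large $k$, all the translations by $(r-\bar\xi)/t$ preserve $\Lambda$.
This proves \eqref{eq:fe}.

Put $\|t\|=\max(1,|t|)$. Since $W$ and $W'$ are bounded, \eqref{eq:fe} gives
$W=O(\|t\|^{-1})$. For $|r|$ below a fixed bound, $W(t,r)=W(t,0)$, and this is
zero because $\theta$ is nontrivial on the elements of norm one. Moreover, the
function $\mathbf 1_{U_L}(x)\theta(x)^{-1}\psi(t\Nm x)$ is invariant under
translation by $x'$ whenever $x'$ and $tx'$ lie in a fixed small ideal. So
its Fourier transform $W(t,r)$ vanishes once $|r|$ exceeds a fixed multiple
of $\|t\|$. Therefore
\[
 \int|W(t,r)|^2\,\dm r=O\bigl(\|t\|^{-2}(1+\log\|t\|)\bigr),
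\]
which is integrable over $F$. The substitution $(t,r)\mapsto(-1/t,r/t)$
carries $|t|^{-2}dt\,\dm r$ to $dt\,\dm r$. By \eqref{eq:fe}, $W'$ is
square-integrable too.
\end{proof}

\subsection{Positivity and completion of the comparison}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:weil}, the integrals
\[
 \mathcal P=\iint W_1\overline{W_2}\;\omega(r)\,dt\,\dm r,\qquad
 \mathcal P'=\iint W_1'\overline{W_2'}\;\omega(r)\,dt\,\dm r
\]
converge absolutely. Insert \eqref{eq:fe} in the first. The factors
$\psi(-r^2/t)$ cancel, and $\mu_1(t)\mu_2(t)\omega(r)=\omega(r/t)$. The
substitution just used gives
\begin{equation}\label{eq:PP}
 \mathcal P=\kappa_1\kappa_2\,\cA_{L_1}(\theta_1)
 \overline{\cA_{L_2}(\theta_2)}\;\mathcal P'.
\end{equation}

We now evaluate $\mathcal P$ directly. Let $\Sigma$ be the compact group of
pairs $(x,y)\in U_{L_1}\times U_{L_2}$ with equal norms. It has the Haar
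measure $d\nu=d_Ax\,d_Ay\,dA$. Put $b=\Tr x-\Tr y$. As a function of $t$,
$W_i(t,r)$ is the Fourier transform of a bounded function of $A$ with compact
support, obtained by integrating over the fibres of the norm. Plancherel's
formula gives
\[
 \int_FW_1(t,r)\overline{W_2(t,r)}\,dt
 =\int_\Sigma\theta_1(x)^{-1}\theta_2(y)\,\psi(rb)\,d\nu .
\]
Since $\omega$ is ramified, \eqref{eq:gauss} provides an integer $k_0$ and a
number $\tau\ne0$ such that, for all $k\in\mathbf Z$ and $b\in F$,
\[
 \int_{\ord_Fr=k}\omega(r)\psi(rb)\,\dm r=
 \begin{cases}\tau\,\omega(b),&\ord_Fb=k_0-k,\\0,&\text{otherwise}.\end{cases}
\]
Combine these two formulas with Lemma~\ref{lem:trick} and sum over $k$. We
obtain
\[
 \mathcal P=\tau\,\theta_2(-1)\;\nu\{b\ne0\}.
\]
The quotient in Lemma~\ref{lem:trick} is its own inverse. So the same
calculation gives $\mathcal P'=\tau\,\theta_2(-1)\,\nu'\{b\ne0\}$, where
$\nu'$ is the corresponding finite nonnegative measure on the pairs with equal
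norms in $\Gamma_1^{-1}U_{L_1}\times\Gamma_2^{-1}U_{L_2}$.

If $\Nm x=1$ and $x\ne1$, then $(x,1)\in\Sigma$ has $b=-\Nm(x-1)\ne0$. The
open set $\{b\ne0\}$ is thus nonempty and has positive $\nu$-measure. Now
\eqref{eq:PP} shows that
$\cA_{L_1}(\theta_1)\overline{\cA_{L_2}(\theta_2)}$ is a positive real number.
Both $\cA_{L_i}(\theta_i)$ have absolute value one, so they are equal.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For odd $\ell$, apply Theorem~\ref{thm:odd} and \eqref{eq:lambda}.

Let $\ell=2$. For each $s\in\mathbf C$, the twists $\theta_L|\cdot|_L^s$ form
a primitive compatible family, and $\cA_L(\theta_L|\cdot|_L^s)$ is an entire
function of $s$. On one vertical line $\Theta|\cdot|_K^s$ is unitary, and
then so are all these twists. It therefore suffices to treat unitary
families.

The norm characters $\mu_1,\mu_2,\mu_3$ of the three quadratic fields are the
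three nontrivial elements of $S(K/F)$, so the product of any two is the
third. At most one of them is unramified. Number the fields so that $\mu_2$
and $\mu_3$ are ramified. Theorem~\ref{thm:two} then applies to the pairs
$(L_1,L_2)$ and $(L_1,L_3)$, and the three values agree.
\end{proof}

\end{document}
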